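# Optimal regret and adaptation to the margin in single-index bandits using aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much Tsybakov's margin condition reduces the regret of a contextual bandit when only the entropy of the reward class is known. If the entropy grows like $\varepsilon^{-p}$ and the margin exponent is $\alpha$, the optimal regret over $T$ rounds is $T^{(1+p)/(2+\alpha+p)}+\sqrt T$ up to logarithms. One policy attains it without knowing $\alpha$, and with no assumption on densities, disagreement coefficients or eluder dimension. For single-index rewards with arbitrary $\beta$-Hölder links and $\alpha\beta<1$, the minimax regret has exact order $T^{(\beta+1)/((2+\alpha)\beta+1)}$ in every dimension $d\ge2$. The univariate rate, known to be attainable for monotone links under regularity conditions, is therefore out of reach in general. The policy never estimates the indices. It aggregates over lattices of directions, using a new oracle inequality whose remainder contains no approximation term.

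## 1. Introduction

Contextual bandits are the usual model for sequential decisions with covariates. In their nonparametric version, the regret is governed by two numbers: the smoothness $\beta$ of the mean rewards, and the margin exponent $\alpha$, which limits how often two arms are nearly tied. For Hölder rewards in dimension $d$ and a design density bounded away from zero, the minimax regret is of order $T^{1-\beta(1+\alpha)/(2\beta+d)}$ in the usual range of $\alpha$. See Rigollet and Zeevi (2010) and Perchet and Rigollet (2013) for $\beta\le1$, and Hu, Kallus and Mao (2022) for $\beta>1$ and regular decision regions. This rate deteriorates quickly with $d$. In regression, Gaïffas and Lecué (2007) showed that a single-index structure restores the univariate rate whatever the shape of the link. We study the corresponding question for regret, and more generally the value of the margin condition for an arbitrary class of rewards.

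There are $K\ge2$ arms. At round $t$ a context $X_t\in\mathcal X$ is revealed, the player draws an arm $A_t$ from a distribution $\pi_t$, and observes $Y_t\in[0,1]$ with
$$E[Y_t\mid\mathcal F_t,A_t]=g(X_t,A_t).\tag{1.1}$$
Here $\mathcal F_t$ contains everything that precedes the draw of $A_t$, and $g$ is an unknown element of a known class $\mathcal G$ of $[0,1]$-valued functions. The contexts may be i.i.d., or chosen by an adversary who sees the past. The gaps and the regret are
$$\Delta(x,a):=\max_bg(x,b)-g(x,a),\qquad R_T:=E\sum_{t=1}^T\Delta(X_t,A_t).$$
In the *single-index model*, $\mathcal X$ is the unit ball of $\mathbb R^d$ and
$$g(x,a)=f_a(\vartheta_a^\top x),\qquad\|\vartheta_a\|_2=1,\quad f_a\in\Sigma(\beta,L).\tag{1.2}$$
The class $\Sigma(\beta,L)$ consists of the functions $f:[-1,1]\to[0,1]$ whose derivatives of orders $1,\dots,\lfloor\beta\rfloor$ are bounded by $L$, and such that $f^{(\lfloor\beta\rfloor)}$ is $(\beta-\lfloor\beta\rfloor)$-Hölder with constant $L$. We write $\lfloor\beta\rfloor$ for the largest integer strictly below $\beta$.

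Two lines of work lead to our problem. The first concerns general classes. When the entropy of $\mathcal G$ is of order $\varepsilon^{-p}$, reductions to regression give the regret $T^{(1+p)/(2+p)}$ (Foster and Rakhlin, 2020; Simchi-Levi and Xu, 2022). This bound does not benefit from a margin. Foster, Rakhlin, Simchi-Levi and Xu (2021) exploit a uniform gap when a disagreement coefficient is small, and show that for finite classes such a condition cannot be dispensed with. In batch classification, by contrast, entropy and margin alone give the excess risk $n^{-(1+\alpha)/(2+\alpha+p)}$ (Audibert and Tsybakov, 2007). The same exponent arises for Lipschitz bandits whose design density is not bounded below (Zhao et al., 2025). To our knowledge, it was not known whether entropy and margin alone improve the regret for general classes.

The second line concerns single-index rewards. Ma and Cai (2025) obtain the univariate exponent $1-\beta(1+\alpha)/(2\beta+1)$ in model (1.2), for monotone links and under regularity conditions. They estimate the indices by rank correlation. Kang et al. (2025) and Dey, Bhore and Ghosh (2026) treat non-monotone Lipschitz links in a model with a shared index and no margin, where the latter reach $T^{2/3}$. For arbitrary links under a margin condition, the optimal regret appears to be open.

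This paper settles the question for general classes up to logarithms (Corollary 1). The margin lowers the regret all the way to $T$ times the classification rate when $\alpha<p$, and the improvement stops at $\sqrt T$. For model (1.2) we obtain the exact order of the minimax regret when $\alpha\beta<1$, and the order up to a logarithm when $\alpha\beta=1$ (Theorems 1 and 2). For instance, if $\beta=1$ and $\alpha=1/2$, the answer is $T^{4/7}$, whereas the general-purpose bound was $T^{2/3}$ and the univariate rate is $T^{1/2}$. When $\alpha\beta>1$, we show that the best exponent valid in all dimensions is $1/2$. For a fixed $d$ in that regime, our upper and lower exponents differ by $O(1/d)$, and we do not close this gap.

## 2. Construction of the procedure

We follow the principle of Gaïffas and Lecué (2007): rather than estimating an index, try every direction of a fine lattice and let an aggregation step decide, at a price logarithmic in the size of the lattice. Their aggregate is tuned to one resolution. Here all resolutions matter at once, since an error of size $\varepsilon$ is harmful only where some gap is at most of order $\varepsilon$. We write
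$$\varepsilon_j:=2^{-j},\qquad r_j:=\varepsilon_j/32,\qquad j\ge0.$$

### 2.1. Weak estimators: lattices of directions and links

For each $j$, let $\mathcal G_j$ be a finite set of $[0,1]$-valued functions such that every $g\in\mathcal G$ is within $r_j$ of one of them in the supremum norm. Fix a nondecreasing sequence $(H_j)$ with
$$H_j\ge1+\log\big((j+1)(j+2)|\mathcal G_j|\big).\tag{2.1}$$

In model (1.2), take a lattice of the unit sphere with mesh $(r_j/2L)^{1/(\beta\wedge1)}$ and an $r_j/2$-net of $\Sigma(\beta,L)$. An element of $\mathcal G_j$ assigns to each arm a lattice direction $v$ and a link $\bar f$ from the net, and predicts $\bar f(v^\top x)$. Since $|f(z)-f(z')|\le L|z-z'|^{\beta\wedge1}$ on $\Sigma(\beta,L)$, this is an $r_j$-net. By facts (A1) and (A2) of the Appendix, we may take
$$H_j=C\big(\varepsilon_j^{-1/\beta}+d(j+1)\big),\tag{2.2}$$
where $C$ depends on $K,\beta,L$ only.

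### 2.2. Adaptation by aggregation

Each pair $(j,f)$ with $f\in\mathcal G_j$ starts with the weight
$$w_1(j,f):=\frac1{(j+1)(j+2)|\mathcal G_j|}.$$
These weights sum to one. Let $\varphi_j(u):=\operatorname{sign}(u)(|u|-r_j)_+$. The aggregate $\hat g_t(a)$ is the smallest $y\in[0,1]$ such that
$$\sum_{j\ge0}\sum_{f\in\mathcal G_j}w_t(j,f)\,\varphi_j\big(f(X_t,a)-y\big)=0.\tag{2.3}$$
A solution exists, because the left side is continuous in $y$, nonnegative at $0$ and nonpositive at $1$. After observing $Y_t$, we set
$$w_{t+1}(j,f):=w_t(j,f)\Big[1+\tfrac14\big(Y_t-\hat g_t(A_t)\big)\,\varphi_j\big(f(X_t,A_t)-\hat g_t(A_t)\big)\Big].\tag{2.4}$$
The bracket lies in $[3/4,5/4]$, and by (2.3) the weights still sum to one.

Without the thresholds $r_j$, the aggregate would be the weighted mean. With them, a weak estimator takes no position as long as it agrees with the aggregate up to its own resolution. It is thus never penalized, on average, for its discretization error.

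Linear updates of the form (2.4) go back to Cesa-Bianchi, Mansour and Stoltz (2007). Choosing the forecast so that the total weight cannot grow is the idea of defensive forecasting (Vovk, Takemura and Shafer, 2005). Nets at several scales were used under partial feedback by Cesa-Bianchi, Gaillard, Gentile and Gerchinovitz (2017).

### 2.3. Allocation of the arms

Let $\hat a_t$ be the first maximizer of $\hat g_t$, and put $\hat\Delta_t(a):=\hat g_t(\hat a_t)-\hat g_t(a)$. We say that arm $a$ has *level* $j$ at round $t$ if $\varepsilon_{j+1}<\hat\Delta_t(a)\le\varepsilon_j$, and level $\infty$ if $\hat\Delta_t(a)=0$. Let $n_{t,j}$ be the number of rounds up to and including $t$ in which some arm has level $j$. An arm of finite level $j$ receives the probability
$$\pi_t(a):=\frac1K\min\Big\{1,\ \frac1{\varepsilon_j}\sqrt{\frac{KH_j}{n_{t,j}}}\Big\}.\tag{2.5}$$
An arm $a\ne\hat a_t$ of level $\infty$ receives $1/K$. The arm $\hat a_t$ receives the remaining mass, which is at least $1/K$.

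If $n_{t,j}$ were replaced by $t$ and $H_j$ by a constant, (2.5) would essentially be the inverse gap weighting of Abe and Long (1999) and Foster and Rakhlin (2020). Our rule gives each level its own entropy and its own clock. It does not depend on $T$ or on the margin.

## 3. Main results

Near ties are counted by
$$N_T(\varepsilon):=\#\{t\le T:\ 0<\Delta(X_t,a)\le\varepsilon\text{ for some }a\},\qquad\bar N(\varepsilon):=EN_T(\varepsilon).$$

**Assumption (M).** *There are $\alpha>0$ and $C_0\ge1$ such that $\bar N(\varepsilon)\le C_0T\varepsilon^\alpha$ for all $\varepsilon>0$.*

For i.i.d. contexts this is the usual margin condition. Exact ties are allowed. Throughout, $T\ge2$.

### 3.1. Upper and lower bounds

Put
$$\kappa:=\frac{\beta+1}{(2+\alpha)\beta+1},$$
so that $\kappa>1/2$ if and only if $\alpha\beta<1$.

**Theorem 1.** *In model (1.2), under Assumption (M), the policy of Section 2 satisfies*
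$$R_T\le C\big(T^\kappa+\sqrt{dT}\big)\quad\text{if }\alpha\beta\ne1,\qquad R_T\le C\big(\sqrt T\log T+\sqrt{dT}\big)\quad\text{if }\alpha\beta=1.$$
*The constant $C$ depends on $\alpha,\beta,L,K,C_0$ only.*

No condition is imposed on the design beyond (M), and the links may be flat or oscillating.

Let $\mathcal R_T$ be the infimum over policies of the largest regret in model (1.2), over Bernoulli rewards and i.i.d. contexts satisfying (M).

**Theorem 2.** *Let $d\ge2$ and $K\ge2$. The following bounds hold when $C_0$ and $T$ are large enough.*

1. *$\mathcal R_T\ge cT^\kappa$. If $\alpha\le\min(1,1/\beta)$, this remains true when the contexts are uniform on the ball and the indices are known.*
2. *$\mathcal R_T\ge cT^{\frac12-\frac{\alpha\beta}{2((2+\alpha)\beta+d-1)}}$.*
3. *If $d\ge2+8\log(2T)$, then $\mathcal R_T\ge c\sqrt T$.*

*The constant $c>0$ and the thresholds on $C_0$ and $T$ depend on $\alpha,\beta,L$ and, in the first two statements, on $d$.*

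Thus $\mathcal R_T\asymp T^\kappa$ when $\alpha\beta<1$. For all $\alpha$ and $\beta$, the best exponent that holds in every dimension is $\max(\kappa,1/2)$.

**Remark 1.** For every $\alpha>0$, the exponent $\kappa$ exceeds the univariate exponent $1-\beta(1+\alpha)/(2\beta+1)$. The construction in the proof shows why. In dimension one, near ties at scale $\varepsilon$ involve a fraction $\varepsilon^\alpha$ of the range of the link, and only that part must be learned accurately. With two different indices, a thin strip of near ties can cut across the whole range of one link. All of that link must then be learned, from the few contexts in the strip.

### 3.2. A new result for general classes

Theorem 1 is a case of a bound that holds for every class. For i.i.d. contexts, the supremum norm can moreover be replaced by an empirical one. Let $\mathcal N(r,n)$ be the supremum over $x_1,\dots,x_n$ of the smallest size of an $r$-net of $\mathcal G$, made of elements of $\mathcal G$, for the distance $\max_{i,a}|f(x_i,a)-g(x_i,a)|$.

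The *restarted policy* plays arbitrarily at round 1. For $n=1,2,4,\dots$, it runs the policy of Section 2 afresh on rounds $n+1,\dots,2n$. There, $\mathcal G_j$ is a smallest $r_j/3$-net on $X_1,\dots,X_n$, and $H_j$ is
$$H_j(n):=1+\log\big((j+1)(j+2)\,\mathcal N(r_j/3,2n)\big).$$
For this policy we assume that these numbers are finite, and that the usual measurability conditions hold, as they do when $\mathcal G$ is countable.

**Theorem 3.** *There is an absolute constant $C$ with the following properties.*

1. *For every $g\in\mathcal G$ and every way of choosing the contexts, the policy of Section 2 satisfies*
$$R_T\le C\inf_{\ell\ge0}\Big\{\varepsilon_\ell\bar N(2\varepsilon_\ell)+\frac{KH_\ell}{\varepsilon_\ell}+\sum_{j=0}^\ell\sqrt{KH_j\bar N(2\varepsilon_j)}\Big\}.\tag{3.1}$$
2. *For i.i.d. contexts, the restarted policy satisfies (3.1) with $H_j=H_j(T)$ and with the middle term multiplied by $\log T$.*

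The second statement covers every class with finite fat-shattering dimensions, since these control $\log\mathcal N$ up to logarithms (Alon, Ben-David, Cesa-Bianchi and Haussler, 1997). The next result shows that the terms of the sum in (3.1) cannot be improved, beyond logarithms, on the basis of entropy and margin alone.

**Theorem 4.** *Let $\mathsf H$ be nonincreasing and nonnegative. Let $\varepsilon\in(0,1/8]$ and $u\in(0,1]$, and suppose that $\mathsf H(2\varepsilon)\ge\log(1+KT)$. There are a class $\mathcal G$ and a law of i.i.d. contexts such that:*

- *for every $r>0$, $\mathcal G$ has an $r$-net of size at most $e^{\mathsf H(r)}$ in the supremum norm;*
- *for every $g\in\mathcal G$, we have $\bar N(r)=0$ for $r<\varepsilon$ and $\bar N(r)\le Tu$ for all $r$;*
- *with Bernoulli rewards, every policy satisfies, for an absolute constant $c>0$,*
$$\max_{g\in\mathcal G}R_T\ge c\min\Big\{\varepsilon Tu,\ \sqrt{\frac{KTu\,\mathsf H(2\varepsilon)}{\log(1+KT)}}\Big\}.$$

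**Corollary 1.** *Let $p>0$, $D\ge1$ and $T\ge KD$. Consider the classes whose entropy in the supremum norm is at most $Dr^{-p}$ at every radius $r\le1$. Under Assumption (M), the largest minimax regret over these classes is*
$$T\Big(\frac{KD}T\Big)^{\frac{1+\alpha}{2+\alpha+p}}+\sqrt{KDT},\tag{3.2}$$
*up to a power of $\log T$ and constants depending on $\alpha,p,C_0$. The upper bound is attained without knowledge of $\alpha$, $C_0$ or $T$, and has no logarithmic factor when $\alpha\ne p$.*

**Remark 2.** The policy uses an upper bound on the entropy, hence on the roughness of the links. Adaptation to unknown smoothness is impossible without further assumptions, even for monotone links (Ma and Cai, 2025). Our results are statistical: the nets are exponentially large, and we make no claim of computational efficiency.

### 3.3. Oracle inequality

Let $e_t(a):=|\hat g_t(a)-g(X_t,a)|$ and
$$V_j:=\sum_{t=1}^T\sum_{a=1}^K\pi_t(a)\big(e_t(a)-2r_j\big)_+^2.$$
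For $f\in\mathcal G_j$, let $O_j(f)$ be the number of rounds $t\le T$ at which $\max_a|f(X_t,a)-g(X_t,a)|>r_j$. The following theorem holds for any allocation rule and any finite sets $\mathcal G_j$ satisfying (2.1).

**Theorem 5.** *For every $j\ge0$ and $f\in\mathcal G_j$, the aggregate (2.3) satisfies*
$$E\exp\big(V_j/8-O_j(f)/2\big)\le e^{H_j}.$$

When $\mathcal G_j$ is an $r_j$-net, this gives $EV_j\le8H_j$ for all $j$ simultaneously. The usual oracle inequality for exponential weights bounds the sum of squared errors by a multiple of $H_j+Tr_j^2$. Its second term accumulates at every round, including those where the best arm is obvious. Removing that term is what lets the margin enter Theorem 3.

## 4. Proofs

### Proof of Theorem 1

We apply Theorem 3 with (2.2). Write $p=1/\beta$. We may assume $d\le T$, since $R_T\le T$. Put
$$\delta:=\max\big\{T^{-1/(2+\alpha+p)},\ (d/T)^{1/(2+\alpha)}\big\}$$
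and choose $\ell$ with $\delta/2<\varepsilon_\ell\le\delta$. Up to constants, the first term of (3.1) is at most
$$T\delta^{1+\alpha}\le T^\kappa+\sqrt{dT}.$$
Since $\log(2/\delta)\le C\delta^{-\alpha/2}$, the second term is at most a constant times
$$\delta^{-1-p}+d\,\delta^{-(2+\alpha)/2}\le T^\kappa+\sqrt{dT}.$$
The third term is at most a constant times
$$\sqrt T\sum_{j\le\ell}\varepsilon_j^{(\alpha-p)/2}+\sqrt{dT}\sum_{j\ge0}\sqrt{j+1}\,\varepsilon_j^{\alpha/2}.$$
The last series converges. The first summand is $O(\sqrt T\delta^{(\alpha-p)/2})=O(T^\kappa)$ if $\alpha<p$. It is $O(\sqrt T\log T)$ if $\alpha=p$, and $O(\sqrt T)$ if $\alpha>p$. $\square$

### Proof of Theorem 2

All our lower bounds come from the next lemma, proved in Section 5. It combines the hypercube argument of Rigollet and Zeevi (2010) with the kind of hidden alternatives used by Foster et al. (2021).

**Lemma 1.** *Let the contexts be i.i.d. with law $P_X$ on a set $\mathcal X_0$, and the rewards be Bernoulli with means in $[1/4,3/4]$. Let $G_1,\dots,G_m$ be disjoint subsets of $\mathcal X_0$. For each $i$, let $C_{i,1},\dots,C_{i,S}$ be disjoint subsets of $G_i\times\{1,\dots,K\}$. Consider functions $g^\omega$, $\omega\in\{0,\dots,S\}^m$, such that $g^\omega(x,\cdot)$ depends only on $\omega_i$ for $x\in G_i$, and does not depend on $\omega$ for other $x\in\mathcal X_0$. Suppose that for some $\varepsilon,\mu>0$, all $i$ and all $k\ge1$:*

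- *(a) changing $\omega_i$ from $0$ to $k$ modifies $g^\omega$ only on $C_{i,k}$, and by at most $4\varepsilon$;*
- *(b) if $\omega_i=0$, then $\Delta\ge\varepsilon$ on $C_{i,k}$;*
- *(c) there is $B_{i,k}\subset G_i$ with $P_X(B_{i,k})\ge\mu$ such that, if $\omega_i=k$, then $\Delta(x,a)\ge\varepsilon$ whenever $x\in B_{i,k}$ and $(x,a)\notin C_{i,k}$.*

*Then every policy satisfies*
$$\max_\omega R_T\ge\frac m{128}\min\Big\{\frac S{16\varepsilon},\ \varepsilon T\mu\Big\}.$$

Below, arms $3,\dots,K$ have the constant mean $1/4$. Their gaps are at least $1/4$, so they affect (M) only through $C_0$.

Let $\psi:\mathbb R\to[0,1]$ be infinitely differentiable, equal to one on $[-1/2,1/2]$ and to zero outside $(-1,1)$. Let $c_0\le1/16$ be a small constant depending on $\alpha,\beta,L$. For $\varepsilon\le c_0$, put $h:=(\varepsilon/c_0)^{1/\beta}$. If $c_0$ is small enough, then $1/2$ plus any sum of disjointly supported translates of $4\varepsilon\psi(\cdot/h)$ belongs to $\Sigma(\beta,L)$.

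*First statement.* Take $m\asymp1/h$ disjoint intervals $(z_i-h,z_i+h)$ in $[0,1/2]$. For $\omega\in\{0,1\}^m$, set
$$g^\omega(x,1):=\frac12+4\varepsilon\sum_{i=1}^m\omega_i\,\psi\Big(\frac{x_1-z_i}h\Big),\qquad g^\omega(x,2):=\frac12+\varepsilon+q(x_2),$$
where $q\ge0$ is chosen below. The indices are the first two coordinate vectors. Conditions (a), (b) and (c) hold with $S=1$ and
$$G_i=\{|x_1-z_i|<h\},\qquad C_{i,1}=G_i\times\{1\},\qquad B_{i,1}=\{|x_1-z_i|\le h/2,\ q(x_2)\le2\varepsilon\}.$$

Suppose first that $\alpha\le\min(1,1/\beta)$. Let the design be uniform on the ball, and let $q(z)=c_0|z|^{1/\alpha}$. The second link is in $\Sigma(\beta,L)$ because $1/\alpha\ge\beta$. Since $y\mapsto y^\alpha$ is subadditive, for every real $b$ the set $\{z:|q(z)-b|\le r\}$ has length at most $2(2r/c_0)^\alpha$. The first two coordinates have a bounded joint density, so integrating first in $x_2$ gives (M) for every $\omega$. That density is bounded below on $[0,1/2]\times[-1/2,1/2]$. Hence we may take $\mu\asymp h\varepsilon^\alpha$ when $\varepsilon$ is small.

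For general $\alpha$, let $q(z)=c_0z^2$. Let the first coordinate be uniform on $\{z_1,\dots,z_m\}$. Independently, let the second be $0$ with probability $\varepsilon^\alpha$ and $1/2$ otherwise, and let the others vanish. The difference between arms 1 and 2 is $\varepsilon$ or $3\varepsilon$ in absolute value when $x_2=0$. It is at least $c_0/8$ when $x_2=1/2$ and $\varepsilon$ is small. So (M) holds, and again $\mu\asymp h\varepsilon^\alpha$.

In both cases Lemma 1 gives the lower bound $c\min\{\varepsilon^{-1-1/\beta},T\varepsilon^{1+\alpha}\}$. The choice $\varepsilon=T^{-1/(2+\alpha+1/\beta)}$ yields $cT^\kappa$.

*Second and third statements.* Let $v_1,\dots,v_S$ be unit vectors with nonpositive last coordinate and $v_k^\top v_l\le1-h$ for $k\ne l$. The context equals each $v_k$ with probability $\varepsilon^\alpha/S$. Otherwise it equals the last coordinate vector $x^\circ$. Set
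$$g^0(x,1):=\frac12,\qquad g^k(x,1):=\frac12+4\varepsilon\,\psi\Big(\frac{v_k^\top x-1}h\Big),$$
and, for every $k\ge0$, $g^k(x,2):=\frac12+\varepsilon+c_0(x_d)_+^{\beta+1}$. These functions belong to model (1.2).

On the support of the design, $g^k$ differs from $g^0$ only at $(v_k,1)$. The difference between arms 1 and 2 is $\varepsilon$ or $3\varepsilon$ in absolute value at each $v_l$, and exceeds $c_0$ at $x^\circ$. So (M) holds. Lemma 1 applies with $m=1$, $C_{1,k}=\{(v_k,1)\}$, $B_{1,k}=\{v_k\}$ and $\mu=\varepsilon^\alpha/S$. It gives
$$\mathcal R_T\ge c\min\{S/\varepsilon,\ T\varepsilon^{1+\alpha}/S\}.\tag{4.1}$$

For fixed $d$ and small $h$, fact (A2) allows $S\asymp h^{-(d-1)/2}\asymp\varepsilon^{-\sigma}$, where $\sigma=(d-1)/(2\beta)$. With $\varepsilon=T^{-1/(2+\alpha+2\sigma)}$, the right side of (4.1) is of order $T^{(1+\sigma)/(2+\alpha+2\sigma)}$. This is the second statement.

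For the third, take $h=1/2$, so that $\varepsilon$ is a constant, and $S=\lceil\sqrt T\rceil$. Draw the $v_k$ with last coordinate $0$ and other coordinates independent and uniform on $\{\pm(d-1)^{-1/2}\}$. By Hoeffding's inequality, the probability that some pair has inner product above $1/2$ is at most $2Te^{-(d-1)/8}<1$. Suitable vectors therefore exist, and (4.1) gives $c\sqrt T$. $\square$

### Proof of Theorem 3

Put $Z:=\max\{1,\sup_jV_j/H_j\}$. The following deterministic bound is proved in Section 5.

**Lemma 2.** *Under the allocation rule of Section 2.3, for every $\ell\ge0$,*
$$\sum_{t,a}\pi_t(a)\Delta(X_t,a)\le2\varepsilon_\ell N_T(2\varepsilon_\ell)+CZ\sum_{j\le\ell}\sqrt{KH_jN_T(2\varepsilon_j)}+CZ^2\frac{KH_\ell}{\varepsilon_\ell},$$
*where $C$ is an absolute constant.*

The left side has expectation $R_T$. By the Cauchy–Schwarz inequality, (3.1) follows once $EZ^2$ is bounded by an absolute constant.

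*First statement.* Let $f_j\in\mathcal G_j$ be within $r_j$ of $g$, so that $O_j(f_j)=0$. Theorem 5 and Markov's inequality give, for $x\ge0$,
$$P(V_j>16H_j+8x)\le e^{-H_j-x}.$$
By (2.1), $H_j\ge1$ and $\sum_je^{-H_j}\le1$. Hence $P(Z>16+8x)\le e^{-x}$, and $EZ^2$ is bounded.

*Second statement.* Consider the period $n+1,\dots,2n$, with $V_j$, $O_j$ and $Z$ computed on that period and $H_j=H_j(n)$. Let $f_j\in\mathcal G_j$ be within $r_j/3$ of $g$ at $X_1,\dots,X_n$.

**Lemma 3.** *For every $M>0$, we have $P(O_j(f_j)\ge M)\le\mathcal N(r_j/3,2n)\,2^{-M}$.*

It follows that $P(O_j(f_j)>4H_j+2x)\le e^{-H_j-x}$. Theorem 5, applied conditionally on the first $n$ rounds, gives
$$P\big(V_j/8-O_j(f_j)/2>2H_j+x\big)\le e^{-H_j-x}.$$
Thus $P(Z>32+16x)\le2e^{-x}$. The regret of the period is therefore bounded as in (3.1), with $\bar N$ replaced by $(n/T)\bar N$.

We now sum over the dyadic integers $n<T$, using the same $\ell$ and the inequality $H_j(n)\le H_j(T)$. Completing the last period can only increase the regret. The first and third terms form geometric series, and the middle term appears $O(\log T)$ times. It also absorbs the regret of round 1. $\square$

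### Proof of Theorem 4

Let $m$ be the integer part of $\mathsf H(2\varepsilon)/\log(1+KT)$, so that $m\ge1$. Put
$$s:=\Big\lceil\varepsilon\sqrt{Tu/(mK)}\Big\rceil\le T,\qquad S:=s(K-1).$$
The contexts are points $x_{i,k}$, for $i\le m$ and $k\le s$, each of probability $\mu=u/(ms)$. One further point carries the remaining mass, and there all arms have mean $1/2$. Let $G_i=\{x_{i,1},\dots,x_{i,s}\}$.

If $\omega_i=0$, arm $K$ has mean $1/2+\varepsilon$ on $G_i$ and the other arms have mean $1/2$. The $S$ other values of $\omega_i$ are identified with the pairs $(k,a)$ such that $k\le s$ and $a<K$. The value $(k,a)$ raises the mean of arm $a$ at $x_{i,k}$ to $1/2+2\varepsilon$.

The resulting class has $(S+1)^m\le e^{\mathsf H(2\varepsilon)}$ elements, all within $2\varepsilon$ of $g^0$. This gives the entropy bound at every radius. Positive gaps are at least $\varepsilon$ and occur only on $\bigcup_iG_i$, which gives the bounds on $\bar N$.

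Lemma 1 applies with singletons for the sets $C$ and $B$. It yields the lower bound
$$c\min\{msK/\varepsilon,\ \varepsilon Tu/s\}.$$
The first entry is at least $\sqrt{mKTu}$. The second equals $\varepsilon Tu$ if $s=1$, and is at least $\sqrt{mKTu}/2$ otherwise. Since $m\ge\mathsf H(2\varepsilon)/(2\log(1+KT))$, the theorem follows. $\square$

### Proof of Corollary 1

Put $\delta=(KD/T)^{1/(2+\alpha+p)}\le1$, so that
$$T\delta^{1+\alpha}=KD\delta^{-1-p}=\sqrt{KDT\delta^{\alpha-p}}.$$
For the upper bound, apply (3.1) with $H_j=CD\varepsilon_j^{-p}$ and $\delta/2<\varepsilon_\ell\le\delta$. The sum is geometric when $\alpha\ne p$, and has $O(\log T)$ equal terms when $\alpha=p$.

For the lower bound, let $\eta=\frac18\log(1+KT)^{-1/p}$. Apply Theorem 4 with $\mathsf H(r)=Dr^{-p}$ and $u=\varepsilon^\alpha$, so that (M) holds. The choices $\varepsilon=\eta\delta$ and $\varepsilon=\eta$ give the two terms of (3.2), up to powers of $\log T$. $\square$

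### Proof of Theorem 5

Fix $(j,f)$. Let $b_t$ be the indicator that round $t$ is counted in $O_j(f)$, and let
$$v_t:=\sum_a\pi_t(a)(e_t(a)-2r_j)_+^2\le1.$$
Both are $\mathcal F_t$-measurable. Write $w_{t+1}(j,f)=w_t(j,f)(1+z_t)$, where $|z_t|\le1/4$. We claim that
$$E\big[(1+z_t)^{-1}\mid\mathcal F_t\big]\le\exp(b_t/2-v_t/8).\tag{4.2}$$

If $b_t=1$, this holds because $4/3\le e^{3/8}$.

Suppose that $b_t=0$, and condition also on $A_t=a$. Write $y=\hat g_t(a)$ and $\phi=\varphi_j(f(X_t,a)-y)$. If $\phi>0$, then $f(X_t,a)-y=\phi+r_j$, and so $g(X_t,a)-y\ge\phi$. The case $\phi<0$ is symmetric. In all cases,
$$(g(X_t,a)-y)\,\phi\ge\phi^2,\qquad|\phi|\ge(e_t(a)-2r_j)_+.$$
By (1.1), the conditional mean of $z_t$ is at least $\phi^2/4$, while $z_t^2\le\phi^2/16$. Since $(1+z)^{-1}\le1-z+2z^2$ for $|z|\le1/4$, the conditional mean of $(1+z_t)^{-1}$ is at most $1-\phi^2/8$. Averaging over $a\sim\pi_t$ gives the bound $1-v_t/8$, which proves (4.2).

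Iterating (4.2), we obtain
$$E\Big[\exp\big(V_j/8-O_j(f)/2\big)\,\frac{w_1(j,f)}{w_{T+1}(j,f)}\Big]\le1.$$
The theorem follows from $w_{T+1}(j,f)\le1$ and $w_1(j,f)\ge e^{-H_j}$. $\square$

## 5. Proof of the lemmas

### Proof of Lemma 1

Put $M:=\min\{S/(16\varepsilon),\varepsilon T\mu\}$. Let the $\omega_i$ be independent, equal to $0$ with probability $1/2$ and otherwise uniform on $\{1,\dots,S\}$.

Fix $i$ and the other coordinates of $\omega$. Let $P_k$ and $E_k$ refer to $\omega_i=k$, and let $R^{(k)}$ be the expected regret under $P_k$ on the rounds with $X_t\in G_i$. Since the $G_i$ are disjoint, it suffices to show that
$$\frac12R^{(0)}+\frac1{2S}\sum_{k=1}^SR^{(k)}\ge\frac M{128}.\tag{5.1}$$
We may assume that $R^{(0)}<M/64$.

Let $\tau_k:=\#\{t\le T:(X_t,A_t)\in C_{i,k}\}$. By (b), $\sum_kE_0\tau_k<M/(64\varepsilon)$. So at least half of the indices $k$ satisfy
$$E_0\tau_k\le\frac M{32\varepsilon S}\le\min\Big\{\frac1{512\varepsilon^2},\ \frac{T\mu}{32}\Big\}.$$
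For such a $k$, condition (a) and fact (A3) bound the Kullback–Leibler divergence from $P_0$ to $P_k$ by $\frac{16}3(4\varepsilon)^2E_0\tau_k\le1/6$. By Pinsker's inequality, their total variation distance is below $0.3$.

Let $\nu_k$ count the rounds with $X_t\in B_{i,k}$ and $(X_t,A_t)\notin C_{i,k}$. Given the first $t-1$ rounds, the probability that round $t$ is counted lies in $[0,P_X(B_{i,k})]$. It is the same function of the past under $P_0$ and $P_k$. Therefore
$$E_k\nu_k\ge E_0\nu_k-0.3\,TP_X(B_{i,k})\ge0.7\,TP_X(B_{i,k})-E_0\tau_k\ge T\mu/2.$$
By (c), $R^{(k)}\ge\varepsilon T\mu/2\ge M/2$. This holds for at least half of the indices $k$, which proves (5.1). $\square$

### Proof of Lemma 2

We may assume $Z<\infty$. Write $n_j=n_{T,j}$ and $N_j=N_T(2\varepsilon_j)$, and define
$$\Lambda_j:=\frac{KH_j}{\varepsilon_j},\qquad\rho_j:=\max_{i\ge j}\max\Big\{1,\sqrt{\frac{\varepsilon_in_i}{\Lambda_i}}\Big\},\qquad Q_j:=\sum_{i\le j}\Lambda_i\rho_i.$$
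These are finite, because only finitely many $n_i$ are nonzero. Note that $\Lambda_{j+1}\ge2\Lambda_j$, that $\rho_j$ and $N_j$ are nonincreasing, and that $\sqrt{KH_jn_j}\le\Lambda_j\rho_j$.

*Step 1: estimation errors.* If $e>\varepsilon_j/8$, then $(e-2r_j)^2\ge e^2/4\ge e\,\varepsilon_j/32$. Since $V_j\le ZH_j$,
$$\sum_{t,a}\pi_t(a)\,e_t(a)\,\mathbf 1\{e_t(a)>\varepsilon_j/8\}\le32ZH_j/\varepsilon_j.\tag{5.2}$$
By (2.5), an arm of level at least $j$, including level $\infty$, has probability at least $1/(K\rho_j)$. Hence
$$\sum_{t,a}e_t(a)\,\mathbf 1\{e_t(a)>\varepsilon_j/8,\ a\text{ has level}\ge j\}\le32Z\Lambda_j\rho_j.\tag{5.3}$$

Let $a_t^*$ be an optimal arm at round $t$, and put $e_t^*:=\max\{e_t(\hat a_t),e_t(a_t^*)\}$. The maxima of $\hat g_t$ and $g(X_t,\cdot)$ differ by at most $e_t^*$. Thus, for every arm $a$,
$$|\hat\Delta_t(a)-\Delta(X_t,a)|\le e_t^*+e_t(a).\tag{5.4}$$
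In particular, $\hat\Delta_t(a_t^*)\le\min(2e_t^*,1)$.

We say that round $t$ has *type* $j$ if $\varepsilon_{j+1}<\min(2e_t^*,1)\le\varepsilon_j$, and type $\infty$ if $e_t^*=0$. In a round of type at least $j$, both $\hat a_t$ and $a_t^*$ have level at least $j$. In a round of type exactly $j$, we have $e_t^*>\varepsilon_j/4$. So (5.3) gives
$$\sum_{t\text{ of type }j}e_t^*\le32Z\Lambda_j\rho_j.\tag{5.5}$$

*Step 2: the clocks.* Fix $s\ge0$. A round counted in $n_s$ is of one of three kinds.

- Its type is some $i<s$. Then $e_t^*>\varepsilon_s/2$. By (5.5), there are at most $(64Z/\varepsilon_s)\sum_{i<s}\Lambda_i\rho_i$ such rounds.
- Some arm of level at least $s$ has error above $\varepsilon_s/8$. By (5.3), there are at most $256Z\Lambda_s\rho_s/\varepsilon_s$ such rounds.
- Neither of these holds. Then $e_t^*\le\varepsilon_s/8$, and an arm $a$ of level $s$ has $e_t(a)\le\varepsilon_s/8$. By (5.4), $\varepsilon_s/4<\Delta(X_t,a)\le5\varepsilon_s/4$, so the round is counted in $N_s$.

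We deduce that
$$\varepsilon_sn_s\le\varepsilon_sN_s+256ZQ_s.\tag{5.6}$$

*Step 3: closing the recursion.* Let $s\ge j$. The geometric growth of $\Lambda_i$ and the inequality $1\le\rho_j\le Q_j/\Lambda_j$ give
$$\frac{Q_s}{\Lambda_s}\le\frac{Q_j}{\Lambda_j}+2\rho_j\le\frac{3Q_j}{\Lambda_j}.$$
Also $\varepsilon_sN_s/\Lambda_s\le\varepsilon_jN_j/\Lambda_j$. Dividing (5.6) by $\Lambda_s$ and maximizing over $s\ge j$, we get
$$\rho_j^2\le\frac{\varepsilon_jN_j}{\Lambda_j}+\frac{768ZQ_j}{\Lambda_j}.$$
For $j\le\ell$, it follows that
$$\Lambda_j\rho_j\le\sqrt{KH_jN_j}+\sqrt{768ZQ_\ell\Lambda_j}.$$
We sum over $j\le\ell$ and use $\sum_{j\le\ell}\sqrt{\Lambda_j}\le4\sqrt{\Lambda_\ell}$. The resulting term $C\sqrt{ZQ_\ell\Lambda_\ell}$ is at most $Q_\ell/2+C'Z\Lambda_\ell$. Therefore
$$Q_\ell\le2\sum_{j\le\ell}\sqrt{KH_jN_j}+CZ\Lambda_\ell.\tag{5.7}$$

*Step 4: the regret.* The pairs $(t,a)$ with $\Delta(X_t,a)\le2\varepsilon_\ell$ contribute at most $2\varepsilon_\ell N_\ell$. For any other pair, (5.4) shows that $\Delta(X_t,a)$ is at most three times the largest of $\hat\Delta_t(a)$, $e_t(a)$ and $e_t^*$. That largest value then exceeds $\varepsilon_\ell/2$. So these pairs contribute at most $3(U_1+U_2+U_3)$, where
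$$U_1:=\sum_{t,a}\pi_t(a)\hat\Delta_t(a)\mathbf 1\{\hat\Delta_t(a)>\varepsilon_\ell/2\},$$
$$U_2:=\sum_{t,a}\pi_t(a)e_t(a)\mathbf 1\{e_t(a)>\varepsilon_\ell/2\},\qquad U_3:=\sum_te_t^*\mathbf 1\{e_t^*>\varepsilon_\ell/2\}.$$

Only the levels $j\le\ell$ appear in $U_1$. By (2.5), the $k$-th round in which level $j$ occurs contributes at most $\sqrt{KH_j/k}$ through the arms of that level. Hence
$$U_1\le2\sum_{j\le\ell}\sqrt{KH_jn_j}\le2Q_\ell.$$
Inequality (5.2) gives $U_2\le32ZQ_\ell$. The rounds that appear in $U_3$ have type at most $\ell$, so (5.5) gives $U_3\le32ZQ_\ell$. The lemma now follows from (5.7). $\square$

### Proof of Lemma 3

This is the classical permutation argument; see Anthony and Bartlett (2000) for its use with real-valued functions. Write $r=r_j$ and $\|f-g\|_x=\max_a|f(x,a)-g(x,a)|$.

If $O_j(f_j)\ge M$, some $f\in\mathcal G$ satisfies $\|f-g\|_x\le r/3$ at all of $X_1,\dots,X_n$, and $\|f-g\|_x>r$ at $M$ or more of $X_{n+1},\dots,X_{2n}$. The probability of this event is unchanged if we swap each pair $(X_i,X_{n+i})$ independently with probability $1/2$.

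Condition on the unordered pairs, and fix an $r/3$-net on the $2n$ points with at most $\mathcal N(r/3,2n)$ elements. For an element $f'$ of this net, call a point $x$ bad if $\|f'-g\|_x>2r/3$. On the event above, some $f'$ has at least $M$ bad points, all in the second half of the sample. For a fixed $f'$, the swaps produce this with probability at most $2^{-M}$. A union bound completes the proof. $\square$

## Appendix A: Some standard tools

**(A1)** For $r\le1$, the class $\Sigma(\beta,L)$ has an $r$-net in the supremum norm with at most $\exp(Cr^{-1/\beta})$ elements, where $C$ depends on $\beta$ and $L$ (Kolmogorov and Tikhomirov, 1959).

**(A2)** The unit sphere of $\mathbb R^d$ has an $\eta$-net with at most $(1+2/\eta)^d$ points. For $\eta\le1$, a closed hemisphere contains at least $c_d\eta^{-(d-1)}$ points at mutual distance at least $\eta$. Both facts follow by comparing volumes.

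**(A3)** Let $P$ and $P'$ be the laws of the history of one policy under Bernoulli rewards with means $g$ and $g'$, and the same law of i.i.d. contexts. The chain rule for relative entropy gives
$$\mathrm{KL}(P,P')\le E_P\sum_{t=1}^T\frac{(g-g')^2}{g'(1-g')}(X_t,A_t).$$
See Chapter 15 of Lattimore and Szepesvári (2020) for this decomposition.
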